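\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cH}{\mathcal H^1}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\ts}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}

\title[Long Dirichlet regions]{Long Dirichlet regions for super-homogeneous Poincar\'e-Sobolev constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

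\begin{document}

\begin{abstract}
We study the connected Dirichlet regions of length $L$ that minimize the constant of the embedding of $W^{1,p}$ into $L^q$ on a planar domain. Zucco computed the $\Gamma$-limit as $L\to\infty$ for $q\le p$. For $q>p$ he conjectured that it is a supremal functional and that combs are asymptotically optimal. We prove the first conjecture, with a cell formula, for all $1<p<q<p^*$. We prove the second for every $p>1$ and $p<q<q_0(p)$. In this range the limit is explicit, and every asymptotically optimal sequence looks like a comb around most points. The main tool is a sharp reverse Cheeger inequality for simply connected sets.
\end{abstract}

\maketitle

\section{Introduction}

The data of our problem are:
\begin{itemize}
\item[-] exponents $1<p<q<p^*$, where $p^*=2p/(2-p)$ if $p<2$ and $p^*=\infty$ otherwise;
\item[-] a bounded Lipschitz domain $\Omega\subset\R^2$;
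\item[-] a positive continuous function $f$ on $\overline\Omega$;
\item[-] a continuous field $A$ of symmetric positive definite matrices on $\overline\Omega$, with largest eigenvalue $a_{\max}$.
\end{itemize}
Let $\mathcal A_L(\Omega)$ be the class of continua (compact connected sets) $\Sigma\subset\overline\Omega$ with $0<\cH(\Sigma)\le L$. We minimize over this class the Poincar\'e-Sobolev constant
\begin{equation}\label{PS}
C(\Omega,\Sigma):=\sup_u\frac{\big(\int_\Omega f|u|^q\big)^{p/q}}{\int_\Omega (A\nabla u\cdot\nabla u)^{p/2}},
\end{equation}
where $u\in W^{1,p}(\Omega)\setminus\{0\}$ vanishes quasi-everywhere on $\Sigma$, and we ask:
\begin{quote}
\emph{how do optimal sets fill $\Omega$ as $L\to\infty$, and which pattern do they form at the scale $1/L$?}
\end{quote}

For $q=1$ the limiting density was studied by Buttazzo and Santambrogio \cite{BS}, and Tilli \cite{Ti} showed that combs of parallel segments are asymptotically optimal. Tilli and Zucco \cite{TZ1,TZ2} treated $q=p$ and introduced varifolds to record orientations. The main theorem of Zucco \cite{Z} gives the $\Gamma$-limit for all $q<p$. The last section of \cite{Z} states the result for $q=p$ and poses the case $q>p$ as an open problem, predicting a supremal limit and the optimality of combs.

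The sharp lower bounds in these papers use functions of the distance from $\Sigma$, as in P\'olya's method of interior parallels \cite{Po}. For $q>p$ such functions give the wrong order in $L$, because extremals concentrate. Even for convex sets the method then ceases to be sharp, as shown by Brasco \cite{B}. Bounds through the inradius (see Bozzola and Brasco \cite{BB}) have the right order but not the right constant.

We prove $\Gamma$-convergence to a supremal functional for all $p<q<p^*$, so that together with \cite{Z} the whole subcritical range is covered. For $q<q_0(p)$ we also compute the limit explicitly and show that combs are the only optimal pattern. The threshold $q_0(p)$ comes from a compactness argument, and we do not decide whether combs are optimal beyond it.

Section~\ref{s.main} contains the statements, and Section~\ref{s.const} the sharp lower bound. The two $\Gamma$-convergence inequalities are proved in Sections~\ref{s.inf} and~\ref{s.sup}. Section~\ref{s.opt} deals with asymptotically optimal sets, and Section~\ref{s.open} with what remains open.

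\section{Main results}\label{s.main}

We use the framework of \cite{TZ2,Z}. Let $\mathcal V_1(\overline\Omega)$ be the space of probability measures on $\overline\Omega\times\PP$ with the weak-* topology. Points of $\PP$ are unit vectors up to sign. A set $\Sigma\in\mathcal A_L(\Omega)$, with unit normal $\xi_\Sigma$, defines $\theta_\Sigma\in\mathcal V_1(\overline\Omega)$ by
\[
\int\varphi\,d\theta_\Sigma=\frac1{\cH(\Sigma)}\int_\Sigma\varphi(x,\xi_\Sigma(x))\,d\cH .
\]
We disintegrate a general $\theta$ as $\mu\otimes\nu_x$, and call $\rho$ the density of the absolutely continuous part of $\mu$. Set
\[
\gamma:=p+\frac{2p}q-2>0,\qquad
G_L(\theta):=\begin{cases}L^\gamma C(\Omega,\Sigma)&\text{if $\theta=\theta_\Sigma$, $\Sigma\in\mathcal A_L(\Omega)$,}\\+\infty&\text{otherwise.}\end{cases}
\]
For an open set $D\subset\R^2$, let $C(D)$ be the supremum of $\|u\|_q^p/\|\nabla u\|_p^p$ over $W_0^{1,p}(D)\setminus\{0\}$. Let $C_x(D)$ be the corresponding supremum for the quotient in \eqref{PS} with the constant coefficients $f(x)$, $A(x)$. Finally,
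\[
S:=\R\times(-1,1),\quad c_*:=2^{-\gamma}C(S),\quad
w(x):=\Big(c_*f(x)^{\frac pq}(\det A(x))^{\frac{p-q}{2q}}\Big)^{1/\gamma}.
\]
Thus $c_*$ is the constant of a strip of unit width.

\begin{definition}[Cell formula]
A \emph{tile} is a pair $(E,T)$, where $E$ is an open parallelogram and $T$ is a continuum of finite length with $\partial E\subset T\subset\overline E$. It defines a measure $m_T$ on $\PP$ by $\int\varphi\,dm_T=|E|^{-1}\int_T\varphi(\xi_T)\,d\cH$. Let $\M(x)$ be the weak-* closed convex hull of the finite measures $m$ such that $m\ge m_T$ for some tile with $C_x(E\setminus T)\le1$. We set
\[
\Phi(x,m):=\inf\{g^\gamma:\ g>0,\ gm\in\M(x)\}.
\]
\end{definition}

\begin{theorem}[$\Gamma$-convergence in the super-homogeneous case]\label{t.gamma}
Let $1<p<q<p^*$. As $L\to\infty$, the functionals $G_L$ $\Gamma$-converge in $\mathcal V_1(\overline\Omega)$ to
\[
G_\infty(\theta):=\esssup_{x\in\Omega}\Phi\big(x,\rho(x)\nu_x\big).
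\]
Moreover, with $B_1$ the unit disc,
\begin{equation}\label{bounds}
\frac{C(B_1)}{C(S)}\,\Phi_0\le\Phi\le\Phi_0,\qquad
\Phi_0(x,m):=\bigg(\frac{w(x)}{\int|A(x)^{1/2}y|\,dm(y)}\bigg)^\gamma .
\end{equation}
\end{theorem}

The upper bound $\Phi_0$ is the value produced by combs. To show that it cannot be beaten we use the Cheeger constant $h(D):=\inf P(F)/|F|$, where $P$ is the perimeter and $F$ ranges over the smooth open sets compactly contained in $D$.

\begin{theorem}[Optimality of combs]\label{t.comb}
For every $p>1$ there is $q_0(p)\in(p,p^*)$ such that the following holds for $p<q<q_0(p)$. Every bounded open set $D\subset\R^2$ with connected complement satisfies
\begin{equation}\label{buser}
C(D)\ge c_*\Big(\frac2{h(D)}\Big)^\gamma .
\end{equation}
Consequently $\Phi=\Phi_0$, that is,
\[
G_\infty(\theta)=c_*\esssup_{x\in\Omega}
\frac{f(x)^{p/q}\,(\det A(x))^{\frac{p-q}{2q}}}{\big(\rho(x)\int|A(x)y\cdot y|^{1/2}\,d\nu_x(y)\big)^\gamma}.
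\]
\end{theorem}

Long rectangles show that the constant in \eqref{buser} is sharp.

We call $\Sigma_L\in\mathcal A_L(\Omega)$ \emph{asymptotically optimal} if $L^\gamma C(\Omega,\Sigma_L)\to\min G_\infty$. By Theorem~\ref{t.gamma}, minimizers of \eqref{PS} have this property.

\begin{corollary}\label{c.opt}
Let $\varpi(x):=\min\{m(\PP):m\in\M(x)\}$ and $g_\infty:=\int_\Omega\varpi$. Let $\Sigma_L$ be asymptotically optimal, and let $\mu\otimes\nu_x$ be a limit point of $\theta_{\Sigma_L}$.
\begin{itemize}
\item[-] \emph{(Asymptotics of the constant).} $\min G_\infty=g_\infty^\gamma$.
\item[-] \emph{(Limiting density).} $\mu=g_\infty^{-1}\varpi\,dx$. If $A=a(x)\,\mathrm{Id}$, this density is proportional to $(f^{p/q}a^{-p/2})^{1/\gamma}$, for every $q\in(p,p^*)$.
\item[-] \emph{(Orientation).} If $q<q_0(p)$, then $\varpi=w/\sqrt{a_{\max}}$, and for a.e.\ $x$ the measure $\nu_x$ is carried by eigenvectors of $A(x)$ relative to $a_{\max}(x)$.
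\end{itemize}
\end{corollary}

Say that a closed set is \emph{$\epsilon$-close to a comb} if, on the disc $B_{1/\epsilon}$, its distance function differs by at most $\epsilon$ from that of an isometric copy of $\R\times2\mathbb Z$.

\begin{theorem}[Only combs are optimal]\label{t.rigid}
Let $p<q<q_0(p)$ and let $\Sigma_L$ be asymptotically optimal. For every $\epsilon>0$, the set
\[
\frac{2L\,w(x)}{g_\infty}\,A(x)^{-1/2}(\Sigma_L-x)
\]
is $\epsilon$-close to a comb for all $x\in\Omega$ outside a set whose measure tends to zero as $L\to\infty$.
\end{theorem}

\section{Estimates for Poincar\'e-Sobolev constants}\label{s.const}

\subsection{General results}

The constant $C(D)$ increases with $D$ and satisfies $C(tD)=t^\gamma C(D)$. Since $q>p$, it is the supremum of the constants of the components of $D$, and the same holds with variable coefficients. By scaling, every tile satisfies
\begin{equation}\label{scale}
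C_x(E\setminus T)^{1/\gamma}\,m_T\in\M(x).
\end{equation}
Fix $\omega(r)>0$, with $\omega(r)\to0$ as $r\to0$, such that freezing or moving the coefficients within a square of side $r$ changes the quotient in \eqref{PS} by a factor at most $(1+\omega(r))^\gamma$. For $x,x'$ in such a square, \eqref{scale} gives
\begin{equation}\label{cont}
(1+\omega(r))\,\M(x')\subset\M(x).
\end{equation}
In particular $\varpi$ is continuous, and $\Phi$, being lower semicontinuous in $m$, is a Borel function. With $\Pi_x:=2w(x)A(x)^{-1/2}$, a linear change of variables yields
\begin{equation}\label{linear}
C(\Pi_xD)=C(S)\,C_x(D),\qquad
\frac{2\cH(\Pi_xT)}{|\Pi_xE|}=\frac1{w(x)}\int|A(x)^{1/2}y|\,dm_T .
\end{equation}

\begin{lemma}[Reduction to Jordan domains]\label{l.jordan}
\emph{(i)} Let $(E,T)$ be a tile and $\epsilon>0$. There is a smooth open set $F\Subset E\setminus T$, whose components are Jordan domains, with $|F|\ge|E|-\epsilon$ and $P(F)\le2\cH(T)+\epsilon$. In particular $h(E\setminus T)\le2\cH(T)/|E|$.

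\emph{(ii)} Let $F$ be a smooth Jordan domain and $\varsigma\ge0$. A minimizer of $P-(1+\varsigma)|\cdot|$ among the subsets of $F$ is a finite, possibly empty, union of $C^{1,1}$ Jordan domains with disjoint closures and curvature $k\le1+\varsigma$.
\end{lemma}

\begin{proof}
(i) The $t$-neighbourhood of a continuum $T$ has area at most $2t\cH(T)+\pi t^2$ (see \cite{MT,TZ1}). Hence the function $\min\{1,(\dist(\cdot,T)-t^2)^+/(t-t^2)\}$, which has compact support in $E\setminus T$ when restricted to $E$, has total variation at most $2\cH(T)+O(t)$. Mollify it, choose a regular superlevel set by the coarea formula, and fill its holes. The holes lie in $E\setminus T$, because the complement of this set is connected.

(ii) Since $F$ is smooth, $P(G\cap F)\le P(G)+K_F|G\setminus F|$ for all $G$. So a minimizer also minimizes perimeter in $\R^2$ up to a volume term. By the regularity theory in \cite[Part III]{Ma}, its boundary consists of finitely many disjoint $C^1$ Jordan curves. First variations show that their curvature is bounded, and inward variations give $k\le1+\varsigma$. There are no holes, since filling one would decrease the functional.
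\end{proof}

\begin{proof}[Proof of \eqref{bounds}]
Cut a large square into strips orthogonal to $\xi$, of width $|A(x)^{1/2}\xi|/w(x)$. By \eqref{linear} this tile has $C_x\le1$. Letting the square grow, we find that $\M(x)$ contains the Dirac mass at $\xi$ with weight $w(x)/|A(x)^{1/2}\xi|$. By convexity it contains every $m$ with $\int|A(x)^{1/2}y|\,dm=w(x)$. Thus $\Phi\le\Phi_0$.

Suppose now that $h(D)\ge h_0$ for every bounded open $D$ with connected complement and $C(D)\le C(S)$. By \eqref{linear} and Lemma~\ref{l.jordan}(i), every $m\in\M(x)$ satisfies $\int|A(x)^{1/2}y|\,dm\ge h_0w(x)$. Therefore
\begin{equation}\label{h0}
\Phi\ge h_0^\gamma\,\Phi_0 .
\end{equation}
A Jordan domain $F$ of inradius $r$ satisfies $|F|\le rP(F)$ (see \cite{Os}), and $r^\gamma C(B_1)\le C(S)$ if $F\subset D$. So we may take $h_0^\gamma=C(B_1)/C(S)$.
\end{proof}

In the rest of this section we show that $h_0=1$ is admissible for $q$ near $p$. We split a domain into almost straight tubes and a remainder. Along the tubes we average over the translates of the extremal of the strip; averaging test functions over translations is an idea familiar from Lieb \cite{Li}. On the remainder we show that P\'olya's test function can be improved by a definite amount.

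From now on $p$ is fixed and $q$ is close to $p$. Unless otherwise indicated, the positive constants $c,K$ and the symbol $O(\cdot)$ depend only on $p$.

\subsection{The strip}

Let $\eps:=1-p/q$ and $\lambda:=1/C(S)$, and let $\lambda_p$ be the first Dirichlet eigenvalue of the $p$-Laplacian on $(-1,1)$. By \cite[Theorems 5.1 and 7.7]{BBP}, $C(S)$ has a positive bounded extremal $U(s,t)$ that is even in both variables, nonincreasing in $|s|$ and $|t|$, and exponentially decaying. We normalize $U(0,0)=1$ and set $N:=\int_SU^q$. Then
\[
-\Delta_pU=\Lambda U^{q-1},\qquad \int_S|\nabla U|^p=\Lambda N,\qquad\lambda=\Lambda N^\eps .
\]
After odd reflection, the interior $C^{1,\alpha}$ estimates of \cite{DB} apply on $\overline S$. In particular $\nabla U$ also decays exponentially. Write $V:=|\nabla U|$ and
\begin{gather*}
\LL:=V^p-\tfrac pq\Lambda U^q,\qquad I:=\int_S\LL=\eps\Lambda N,\qquad H:=\tfrac12\gamma\Lambda N,\\
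X(t):=\int_\R V^{p-2}U_s^2\,ds,\qquad Y(t):=\int_\R V^{p-2}U_t^2\,ds .
\end{gather*}

\begin{lemma}[The extremal for $q$ near $p$]\label{l.strip}
We have $\lambda_p\le\Lambda\le K$, the functions $U$ are uniformly bounded in $C^{1,\alpha}(\overline S)$, and $N\to\infty$ as $q\downarrow p$. Moreover,
\begin{gather}
\int_0^1\LL(s,t)\,dt\ge0,\quad\text{with equality at }s=0,\label{cons1}\\
\int_\R\LL(s,t)\,ds=pY(t)-H,\qquad\int_0^1pY\,dt=H+\frac I2,\label{cons2}\\
X\le\int_\R V^{p-1}|U_s|\,ds\le K,\quad\eps N\le K,\quad Y\le KN,\quad\int_0^1(1-t)Y\,dt\ge cN.\label{sizes}
\end{gather}
\end{lemma}

\begin{proof}
From $\lambda_p\int U^p\le\Lambda N\le\Lambda\int U^p$ we get $\Lambda\ge\lambda_p$. The rescaled regularity estimate gives $V\le K\Lambda^{1/p}$, so $N\ge c\Lambda^{-2/p}$. A fixed test function shows that $\lambda=\Lambda N^\eps$ is bounded. Hence $\Lambda\le K$, and the uniform $C^{1,\alpha}$ bound follows.

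Inner variations along the fields $(\varphi(s),0)$ and $(0,\varphi(t))$, with $\varphi$ compactly supported, show that
\[
\int_{-1}^1(\LL-pV^{p-2}U_s^2)\,dt\qquad\text{and}\qquad\int_\R(\LL-pV^{p-2}U_t^2)\,ds
\]
are constant. The first vanishes by decay, which gives \eqref{cons1} and $p\int_{-1}^1X=I$. Integrating the second in $t$, we find that it equals $I-p\Lambda N/2=-H$. This gives \eqref{cons2}.

By monotonicity $\int|U_s|\,ds\le2$. This bounds $X$, hence $I$ and $\eps N$. Next, \eqref{cons2} gives $(p-1)Y\le H+X\le KN$. Together with $\int_0^1Y\ge cN$, this yields the last bound in \eqref{sizes}. Finally, if $N$ stayed bounded along a sequence $q\downarrow p$, then $\int X\to0$. A $C^1_{\rm loc}$ limit of $U$ would be nonzero and independent of $s$, contradicting Fatou's lemma.
\end{proof}

We shall also use that $\int U(s,0)^p\,ds\le\int_SV^p\le KN$.

\subsection{Almost straight channels}

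\begin{definition}
An \emph{$(\eta,\ell)$-box} of a domain $D$ is a subset which, in suitable Cartesian coordinates, has the form
\[
\{|x|<\ell,\ -1-h_-(x)<y<1+h_+(x)\},\qquad h_\pm\in C^1,\quad|h_\pm|+|h_\pm'|\le\eta,
\]
and whose two \emph{walls} $y=\pm(1+h_\pm)$ lie in $\partial D$. A point of $\partial D$ is \emph{$(\eta,\ell)$-flat} if it lies on a wall of such a box at $x=0$.

An \emph{$\eta$-channel} is a strip $\T$ immersed in the plane, with the induced metric, whose boundary points are all $(\eta,5)$-flat, and which outside a bounded part consists of two straight half-strips of width $2$. Cut these half-strips orthogonally. The area of the bounded piece minus the length of its two walls is denoted by $\exc(\T)$.
\end{definition}

Note that $\exc(\T)$ does not depend on the position of the cuts.

Fix an even mollifier $\varrho$, supported in $[-1,1]$ and nonincreasing on $[0,1]$, with $\sqrt\varrho$ smooth. Parametrize one wall $\Gamma$ of $\T$ by arclength and set $\widetilde\Gamma:=\varrho*\Gamma$. For small $\eta$ the normals to $\widetilde\Gamma$ foliate $\T$. We use Fermi coordinates about the inner parallel to $\widetilde\Gamma$ at distance $1$. Then $\widetilde\Gamma=\{y=1\}$ and
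\[
\T=\{-1-\delta_-(x)<y<1+\delta_+(x)\},
\]
with metric $J^2dx^2+dy^2$, where $J=1+\kappa(x)y$. The functions $\kappa,\delta_\pm,\delta_\pm'$ have compact support and are $O(\eta)$. We put
\[
\dev(\T):=\int_\R\big(\kappa^2+\delta_+^2+\delta_-^2+\delta_+'^2+\delta_-'^2\big)\,dx .
\]

\begin{proposition}[Averaged inequality in a channel]\label{p.channel}
There is $\eta\in(0,1/10)$, depending only on $p$, with the following property. For $q$ close to $p$, every $\eta$-channel carries nonnegative functions $u_\tau\in W_0^{1,p}(\T)$, $\tau\in\R$, such that $\int_\R(u_\tau^p+|\nabla u_\tau|^p)\,d\tau\le KN$ a.e.\ in $\T$, and
\begin{equation}\label{avg}
\int_\R\big(\|\nabla u_\tau\|_p^p-\lambda\|u_\tau\|_q^p\big)\,d\tau\le-H\exc(\T)-c\dev(\T).
\end{equation}
\end{proposition}

\begin{proof}
We use parameters $\beta\le1\le M$. They are chosen in the order $\beta,M,\eta,q$, with $M\eta$ small. The constants $c,K$ do not depend on them.

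\smallskip
- \emph{Step 1: geometry.} If $b,b'=O(\eta)$ and $0\le t\le1$, the curve $y=\pm(t+b(x))$ has length element
\begin{equation}\label{length}
1\pm\kappa(t+b)+\tfrac12b'^2+O(|\kappa|b'^2+b'^4).
\end{equation}
Let $Z(\zeta,z):=\Gamma'(\zeta-z)-\widetilde\Gamma'(\zeta)$ and $\varrho_1(z):=\operatorname{sgn}(z)\int_{|z|}^1\varrho$. Then
\[
1-|\widetilde\Gamma'|^2=\int\varrho|Z|^2dz,\qquad\widetilde\Gamma''=\int\varrho'Z\,dz,\qquad\Gamma-\widetilde\Gamma=\int\varrho_1Z\,dz .
\]
Since $|\varrho'|+|\varrho_1|\le K\sqrt\varrho$, the Cauchy-Schwarz inequality and \eqref{length} give
\begin{equation}\label{gauge}
c\int(\kappa^2+\delta_+^2)\le\int(1-|\widetilde\Gamma'|)\,d\zeta\le\int\big(\kappa\delta_++\tfrac34\delta_+'^2\big).
\end{equation}
On the other wall set $\delta:=\varrho*\delta_-$ and $r:=\delta_--\delta$. As $1-\widehat\varrho(\xi)$ is comparable to $\min\{\xi^2,1\}$, Plancherel's theorem gives $\int\delta_-'r'\ge c\int(r^2+r'^2)$ and $\|\delta''\|_2\le K\|r\|_2$. Define
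\[
\D:=\int(\kappa^2+\delta_+^2+\delta_+'^2+r^2+r'^2),\qquad r_+:=\delta_+,\qquad r_-:=\beta_0r .
\]
For a small absolute constant $\beta_0>0$, these bounds and \eqref{gauge} imply
\begin{equation}\label{coerc}
\sum_\pm\int(\pm\kappa r_\pm+\delta_\pm'r_\pm')\ge c\D .
\end{equation}
Integration by parts also gives
\begin{equation}\label{GN}
\int\delta'^2\le K\|\delta\|_2\D^{1/2},\qquad\int\delta'^4\le9\|\delta\|_\infty^2\int\delta''^2\le K\eta^2\D .
\end{equation}

Fix $R$ such that all these functions vanish for $|x|\ge R$, and let $\T_R:=\T\cap\{|x|<R\}$. Put $b_\pm(x,t):=\delta_\pm-\beta(1-t)r_\pm$. Let $P(t)$ be the total length over $|x|<R$ of the two curves $y=\pm(t+b_\pm(x,t))$. For $t=1$ they are the walls, so $\exc(\T)=|\T_R|-P(1)$. By \eqref{GN}, $\int(\partial_xb_\pm)^4\le K\eta^2\D$. Thus \eqref{length} and \eqref{coerc} yield
\begin{equation}\label{Pt}
P(t)\le P(1)-c\beta(1-t)\D+K(\beta^2+\eta)\D,\qquad0\le t\le1 .
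\end{equation}
With $e:=|\kappa|+|\delta_+|+|\delta_+'|+|r|+|r'|+M|\delta'|$, we also have
\begin{equation}\label{P1}
P(1)=4R+O(\|e\|_2^2+\|\delta\|_2^2).
\end{equation}

\smallskip
- \emph{Step 2: the test functions.} Let $t_\pm(x,y)$ be the solution $t$ of the affine equation $\pm y=t+b_\pm(x,t)$, and let $\ts:=\max\{t_+,t_-,0\}$. Define
\[
u_\tau(x,y):=U(\sigma^+,\ts(x,y)),\qquad\sigma:=|x-\tau|-M\delta(x).
\]
The pointwise bound in the statement follows from \eqref{sizes}.

We have $b_+(x,0)+b_-(x,0)=\delta+O(e)$. If this number is positive, it is the length of the interval of $y$ on which $\ts=0$. Otherwise the minimum of $\ts$ on the section is $-\delta/2+O(e)$. In both cases, for every continuous $\Psi$ on $[0,1]$,
\begin{equation}\label{slice}
\begin{aligned}
\int\Psi(\ts)J\,dy&=2\int_0^1\Psi+\delta\,\Psi(0)+O\big(e\|\Psi\|_\infty+|\delta|\operatorname*{osc}_{[0,K\eta]}\Psi\big),\\
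\int y\,\Psi(\ts)J\,dy&=O\big((e+|\delta|)\|\Psi\|_\infty\big).
\end{aligned}
\end{equation}
For $j=\pm1$ let
\[
\LL_j:=\big|U_t\nabla\ts+(j-M\delta')U_s\nabla x\big|^p-\tfrac pq\Lambda U^q,
\]
where $U$ and its derivatives are evaluated at $(\sigma^+,\ts)$. At a fixed point of $\T$, changing variable from $\tau$ to $\sigma$ gives
\[
\int_\R\big(|\nabla u_\tau|^p-\tfrac pq\Lambda u_\tau^q\big)\,d\tau
=\sum_j\int_0^\infty\LL_j\,d\sigma+\sum_j\int_{-M\delta}^0\LL_j\,d\sigma=:\mathcal E_0+\mathcal E_1,
\]
where the last integrals are oriented. Since $u_\tau=U(x-\tau,y)$ for $|x|\ge R$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int_\R\Big(\int_\T\big(|\nabla u_\tau|^p-\tfrac pq\Lambda u_\tau^q\big)-I\Big)d\tau=\int_{\T_R}(\mathcal E_0+\mathcal E_1)-2RI .
\end{equation}

\smallskip
- \emph{Step 3: the term $\mathcal E_0$.} Where $\ts>0$ put $W:=|\nabla\ts|$, so that $|W-1|\le K(\beta|r_\pm|+(\partial_xb_\pm)^2)$. The squared norm appearing in $\LL_j$ equals $W^2(V^2+Z_j)$, with
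\[
Z_j=U_s^2\Big(\frac{(j-M\delta')^2}{J^2W^2}-1\Big)+2(j-M\delta')U_sU_t\frac{\nabla x\cdot\nabla\ts}{W^2}.
\]
Since $\nabla x\cdot\nabla\ts=O(e)$,
\[
|Z_j|\le KeV|U_s|,\qquad\tfrac12(Z_1+Z_{-1})=-2U_s^2(\kappa y+W-1)+O(e^2V|U_s|).
\]
Hence $(V^2+Z_j)^{p/2}=V^p+\frac p2V^{p-2}Z_j+O(e^2V^{p-1}|U_s|)$. By \eqref{sizes} the remainders integrate to $O(e^2)$, with no factor $N$. Using \eqref{cons2}, we obtain
\begin{align*}
\mathcal E_0&=pY-H+(W^p-1)(X+Y)-pX(\kappa y+W-1)+O(e^2)\\
&=pY(\ts)W-H-pX(\ts)\kappa y+O\big(N(W-1)^2+e^2\big).
\end{align*}
Where $\ts=0$ we have $U_t=0$, and directly $\mathcal E_0=-H-pX(0)\kappa y+O(e^2)$.

We integrate over $\T_R$. By the coarea formula, the term $pY(\ts)W$ contributes at most $\int_0^1pY(t)P(t)\,dt$. The term containing $\kappa y$ is controlled by \eqref{slice}. Now \eqref{cons2}, \eqref{sizes}, \eqref{Pt} and \eqref{P1} give
\[
\int_{\T_R}\mathcal E_0-2RI\le-H\exc(\T)-N\big(c\beta-K(\beta^2+\eta)\big)\D+K(\|e\|_2^2+\|\delta\|_2^2).
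\]
We fix $\beta$ so small that, for all small $\eta$, the second term on the right is at most $-cN\D$.

\smallskip
- \emph{Step 4: the term $\mathcal E_1$.} Here $|\sigma|\le KM\eta$ and $\LL_j=\LL(\sigma^+,\ts)+O(e)$. We apply \eqref{slice} to $\Psi=\LL(\sigma^+,\cdot)$. By \eqref{cons1},
\[
\int_{-M\delta}^0\int_0^1\LL(\sigma^+,t)\,dt\,d\sigma\le0
\]
for either sign of $\delta$. Moreover $\LL(0,0)=-\frac pq\Lambda$, and $\LL$ is continuous uniformly in $q$. Hence, for $M\eta$ small,
\[
\int\mathcal E_1J\,dy\le-2cM\delta^2+KM|\delta|e\le-cM\delta^2+KMe^2 .
\]

\smallskip
- \emph{Step 5: the mass.} Let $N_\tau:=\int_\T u_\tau^q$, $a(s):=\int_{-1}^1U(s,t)^q\,dt$ and $\Theta(s):=U((|s|-1)^+,0)^q$. Note that $\|\Theta\|_1\le KN$. On each side of $x=\tau$ the map $x\mapsto\sigma$ is monotone, with $|\partial_x\sigma|=1+O(e)$, and
\[
\int a(\sigma^+)|\partial_x\sigma|\,dx=2\int_{-M\delta(\tau)}^\infty a(\sigma^+)\,d\sigma=N+O(M|\delta(\tau)|).
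\]
Together with \eqref{slice}, this gives $|N_\tau-N|\le KM|\delta(\tau)|+K\big(\Theta*(e+|\delta|)\big)(\tau)$. By Young's inequality, as soon as $N\ge M$,
\[
\int_\R(N_\tau-N)^2d\tau\le KN^2(\|e\|_2^2+\|\delta\|_2^2).
\]
From $z^{-\eps}\ge1-\eps(z-1)$, with $z=N_\tau/N$, we get
\[
\lambda\|u_\tau\|_q^p=\Lambda Nz^{1-\eps}\ge\tfrac pq\Lambda N_\tau+I-\eps\Lambda\frac{(N_\tau-N)^2}N .
\]
Since $\eps N\le K$, the left side of \eqref{avg} exceeds \eqref{fubini} by at most $K(\|e\|_2^2+\|\delta\|_2^2)$. By Steps 3 and 4 it is therefore at most
\[
-H\exc(\T)-cN\D-(cM-K)\|\delta\|_2^2+KM\|e\|_2^2 .
\]
By \eqref{GN}, the last term is at most $\|\delta\|_2^2+KM^6\D$. Choose $M$ with $cM-K\ge2$, then $\eta$, and then $q$ so close to $p$ that $cN\ge KM^6+1$. As $\dev(\T)\le K(\D+\|\delta\|_2^2)$, we obtain \eqref{avg}.
\end{proof}

\subsection{The sharp lower bound}

Let $\phi$ be the first eigenfunction of the $p$-Laplacian on $(0,2)$ with $\phi(1)=1$, redefined as $1$ on $[1,\infty)$. It satisfies $(p-1)\phi'^p+\lambda_p\phi^p=\lambda_p$. Thus $\psi:=p\phi'^p/\lambda_p$ is Lipschitz, is positive on $[0,1)$, vanishes on $[1,\infty)$, and
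\[
\phi'^p-\lambda_p\phi^p=\lambda_p(\psi-1),\qquad\int_0^1\psi=1 .
\]
For a $C^{1,1}$ Jordan domain $D$, with curvature $k$, set
\[
d:=\dist(\cdot,\partial D),\qquad v:=\phi(d),\qquad\J(u):=\int_D\big(|\nabla u|^p-\lambda_p|u|^p\big).
\]
For $z\in\partial D$, let $l(z)$ be the radius of the largest disc in $D$ touching $\partial D$ at $z$. The inner normal segments of length $l(z)$ cover $D$ up to a null set, without overlapping, and with area element $(1-tk)\,dt\,d\cH$. Let $\mathsf m$ be the measure $(1+|k|)\cH$ restricted to $\{l<1/2\}\subset\partial D$.

\begin{lemma}[Gain at a point that is not flat]\label{l.gain}
Given $\eta',\ell'>0$, there are $R,c'>0$, depending only on $p,\eta',\ell'$, with the following property. Suppose that $z\in\partial D$ is not $(\eta',\ell')$-flat, and let $D_z$ be the component of $D\cap B_R(z)$ adjacent to $z$. Then either $\mathsf m(\partial D\cap\partial D_z)\ge c'$, or there is $\varphi\in C_c^\infty(D_z)$ with $|\varphi|\le1$ and $\J(v+\varphi)\le\J(v)-c'$.
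\end{lemma}

\begin{proof}
Suppose that this fails for domains $D^n$, with $z=0$, $R=n$ and $c'=1/n$. On $B_{n/2}$, the function $d_n$ equal to $d$ in $D^n_0$ and to zero elsewhere is the distance from the complement of $D^n_0$. Along a subsequence, $d_n$ converges locally uniformly to a distance function $d_\infty$, and $\nabla d_n\to\nabla d_\infty$ a.e.\ in $O:=\{d_\infty>0\}$. The failure of the second alternative gives
\[
-\Delta_p\phi(d_\infty)=\lambda_p\phi(d_\infty)^{p-1}\quad\text{in }O .
\]
Hence $\{d_\infty\ge1\}$ has no interior, and $\Delta d_\infty=0$ in $\{0<d_\infty<1\}$. A harmonic function with unit gradient is affine. So each component of $\{0<d_\infty<1\}$ is a strip of width $1$, adjacent to another one along the side where $d_\infty=1$. Thus $O$ is a union of disjoint parallel strips of width $2$, say horizontal.

Consider arcs of $\partial D^n$ of any fixed length, centred at a bounded sequence of points of $\partial D^n\cap\partial D_0^n$. On these arcs the set $\{l<1/2\}$ has length and total curvature tending to zero. Every other point is touched by an inner disc of radius $1/2$. Such points therefore approach the side of a strip of $O$, and their normals approach its inner normal, which is vertical. The normal can pass through directions away from the vertical only on $\{l<1/2\}$, where its total variation tends to zero. So, up to subsequences, the arcs converge in $C^1$ to a segment in a side of a strip of $O$.

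Apply this at the origin; say that the strip is $\{0<y<2\}$. Apply it again at the boundary points nearest to $(0,3/2)$. We obtain two graphs in $\partial D^n$ over $|x|\le\ell'+1$, converging in $C^1$ to $y=0$ and $y=2$. Suppose that a vertical segment from $\{y=1,\ |x|\le\ell'\}$ to one of these graphs met $\partial D^n$ earlier. The arc through the first such point would be another almost horizontal graph, converging to the same side and lying between the former graph and $\{y=1\}$. It would cut inner discs of radius $1/2$ touching the former graph, which is impossible. So the two graphs bound a box, and $0$ is $(\eta',\ell')$-flat for large $n$. This is a contradiction.
\end{proof}

Call a point of $D$ \emph{$\epsilon$-straight} if it lies on the section $x=0$ of a $(1,1/\epsilon)$-box of $D$ with $|h_\pm|\le\epsilon$.

\begin{proposition}[Area and perimeter]\label{p.global}
There is $q_0(p)>p$ such that the following holds for $p<q<q_0(p)$. Let $D$ be a $C^{1,1}$ Jordan domain with $C(D)\le C(S)$ and $k\le1+\varsigma$, where $0\le\varsigma\le1/2$. Then $|D|\le(1+\varsigma)P(D)$. More precisely, for every $\epsilon>0$, the points of $D$ that are not $\epsilon$-straight have measure at most
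\[
K(p,q,\epsilon)\big((1+\varsigma)P(D)-|D|\big).
\]
\end{proposition}

\begin{proof}
- \emph{Step 1: an eigenvalue bound.} For $q$ near $p$ we have $\lambda=\Lambda N^\eps\ge\lambda_p$. Take a partition of unity $\sum\chi_i^p=1$ of the plane, with supports of area at most $KR^2$ and $\sum|\nabla\chi_i|^p\le KR^{-p}$. For $u\in W_0^{1,p}(D)$, H\"older's inequality gives $\lambda_p\|\chi_iu\|_p^p\le(KR^2)^\eps\|\nabla(\chi_iu)\|_p^p$. Summing, we find
\[
\lambda_p^{1/p}\|u\|_p\le(KR^2)^{\eps/p}\big(\|\nabla u\|_p+KR^{-1}\|u\|_p\big).
\]
With $R=1/\eps$ this yields
\begin{equation}\label{eig}
\J(u)\ge-o_q\|u\|_p^p,
\end{equation}
where $o_q>0$ is independent of $D$ and tends to zero as $q\downarrow p$. In particular, the inradius of $D$ is at most some $R_0=R_0(p)$.

\smallskip
- \emph{Step 2: gates and tubes.} Let $\eta$ be given by Proposition~\ref{p.channel}, and let $R_1$ be the radius given by Lemma~\ref{l.gain} for $(\eta,10)$. Let $\ell>R_1+20$ be a large number, to be chosen depending only on $p$, and put $\alpha_0:=\min\{p-1,1\}$.

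A \emph{gate} is the part $|x|<3\ell$ of an $(\ell^{-2},4\ell)$-box of $D$. Choose a maximal family of gates with disjoint closures. Removing their closures splits $D$ into \emph{chambers}, bounded by ends of gates and by arcs of $\partial D$.

Suppose that an arc of a chamber, running from gate to gate, consists of $(\eta,10)$-flat points. Mollify it as before and draw the normals. In each box they are disjoint and almost vertical, and they cut out chords of $D$ joining the two walls. As we follow the arc, the endpoints of the chord travel along $\partial D$ in opposite directions and never meet. So the chords sweep out exactly the part of $D$ between the first and the last one, which we may take inside the gates. The chamber is therefore bounded by two distinct gates and by two arcs of $(\eta,9)$-flat points. We call it a \emph{tube}.

Whenever a gate separates two tubes, we discard it and merge it with them. We are left with $n$ gates and at most $n/2$ tubes $D_i$. Each of these gates is adjacent to a chamber that is not a tube. Let $D':=D\setminus\bigcup D_i$ and $\Gamma':=\partial D\cap\overline{D'}$, and let $P_i$ be the length of the walls of $D_i$. If there are no gates, then $D'=D$.

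\smallskip
- \emph{Step 3: the tubes.} We extend $D_i$ to an $\eta$-channel $\T_i$. In each of its two gates, take coordinates in which $D_i$ ends at $x=-3\ell$. Over $[-3\ell,-2\ell]$ move the walls inwards to $y=\pm(1-\ell^{-2})$, and keep them there up to $x=2\ell$. Over $[2\ell,3\ell]$ move them to $y=\pm1$, and then continue to infinity. This can be done with slopes $O(\ell^{-2})$, so
\[
\exc(\T_i)=|D_i|-P_i+O(1/\ell).
\]
Take $\chi_0^p+\chi_1^p+\chi_2^p=1$ on $\T_i$, with $\chi_0=1$ on $D_i$ and with $\chi_1,\chi_2$ equal to $1$ on the respective ends. We require the gradients to be $O(1/\ell)$ and supported in the union $Q$ of the two regions $|x|\le\ell$. For $u\in W_0^{1,p}(\T_i)$, the function $\chi_0u$ lives in $D$, while $\chi_1u$ and $\chi_2u$ live in copies of $S$. By the triangle inequality in $L^{q/p}$,
\[
\lambda\|u\|_q^p\le\lambda\sum_j\|\chi_ju\|_q^p\le\sum_j\|\nabla(\chi_ju)\|_p^p
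\le\|\nabla u\|_p^p+\frac K{\ell^{1+\alpha_0}}\int_Q(|u|^p+|\nabla u|^p).
\]
In the last step the terms linear in $\nabla\chi_j$ cancel, because $\sum\nabla(\chi_j^p)=0$. Apply this to the functions $u_\tau$ of Proposition~\ref{p.channel} and integrate in $\tau$. Since $H\ge cN$,
\begin{equation}\label{tubes}
P_i-|D_i|\ge\frac cH\dev(\T_i)-K\ell^{-\alpha_0}.
\end{equation}

\smallskip
- \emph{Step 4: P\'olya's function on $D'$.} Let $\chi=0$ on the tubes and $\chi=1$ on $D'$, except in the gates adjacent to tubes. There $\chi=\chi(x)$ passes from $0$ to $1$ over $|x|\le\ell$, with $\chi'=O(1/\ell)$. In a gate we have $d=1-|y|+O(\ell^{-2})$ and $\partial_xd=O(\ell^{-2})$. In particular, $\psi(d)-1$ has integral $O(\ell^{-2})$ on each section. Hence
\[
\J(\chi v)\le\lambda_p\int_{D'}(\psi(d)-1)+Kn\ell^{-\alpha_0}.
\]
The normal segments issuing from $\Gamma'$ cover $D'$ up to an area $O(n\ell^{-2})$. For $0\le t\le1$ we have $1-tk+\varsigma\ge1-t\min\{k,1\}\ge0$. So, with $\bar t:=\int_0^1t\psi$,
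\[
\int_0^l\psi(t)(1-tk)\,dt\le1+\varsigma-\bar tk-c(1+|k|)\mathbf 1_{\{l<1/2\}} .
\]
Each $D_i$ has four corners, which differ from right angles by $O(\ell^{-2})$. By the Gauss-Bonnet formula, $k$ has integral $O(\ell^{-2})$ over the walls of $D_i$, and so $\int_{\Gamma'}k\ge2\pi-Kn\ell^{-2}$. Altogether,
\begin{equation}\label{polya}
\J(\chi v)\le\lambda_p\big((1+\varsigma)\cH(\Gamma')-|D'|\big)-c\,\mathsf m(\Gamma')+Kn\ell^{-\alpha_0}.
\end{equation}
With the same $K$, define
\[
\mathcal G:=\lambda_p\big((1+\varsigma)\cH(\Gamma')-|D'|\big)+Kn\ell^{-\alpha_0}+2^po_q|D'| .
\]
Suppose that Lemma~\ref{l.gain} applies, with constants $R,c'$, at points $z_1,\dots,z_m\in\Gamma'$ whose mutual distances exceed $2R$, and that $\chi=1$ on each $D_{z_j}$. Add to $\chi v$ the functions $\varphi$ provided by the lemma. The resulting function is bounded by $2$ and vanishes outside $D'$. From \eqref{eig} and \eqref{polya} we get
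\begin{equation}\label{count}
\mathcal G\ge c\,c'm .
\end{equation}
The case $m=0$ shows that $\mathcal G\ge0$.

\smallskip
- \emph{Step 5: counting.} From each gate follow $\partial D$ counterclockwise into an adjacent chamber that is not a tube. The arc so entered contains points that are not $(\eta,10)$-flat. Choose one, $z$, within arclength $1$ of the infimum of their positions. The unit arc preceding this infimum consists of flat points, and these unit arcs are disjoint for different gates.

At a flat point $l\ge1/2$, since $k\le3/2$ and $\eta<1/10$. So the inner collars of width $1/2$ over the unit arcs are disjoint, and each has area at least $1/4$. Hence a disc of radius $2R_1$ contains at most $K$ of the chosen points. Also $\chi=1$ on $D_z$, because $R_1<\ell$. By \eqref{count},
\begin{equation}\label{n}
n\le K\mathcal G,\qquad\text{with $K$ independent of $\ell$.}
\end{equation}

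Next let $R_2$ be the radius given by Lemma~\ref{l.gain} for $(\ell^{-2},4\ell)$. Consider a point $z\in\Gamma'$ at distance more than $R_2+10\ell$ from all $n$ gates. It is not $(\ell^{-2},4\ell)$-flat, for otherwise its chamber would contain a further gate, against maximality. Moreover $\chi=1$ on $D_z$. Every point of $D'$ is within $R_0$ of such a point, or within $R_0+R_2+10\ell$ of one of the gates. Applying \eqref{count} to a maximal separated family of such points, and using \eqref{n}, we get
\begin{equation}\label{area}
|D'|\le K(\ell)\,\mathcal G .
\end{equation}

\smallskip
- \emph{Step 6: conclusion.} By \eqref{tubes} and the definition of $\mathcal G$,
\[
\lambda_p\big((1+\varsigma)P(D)-|D|\big)\ge\mathcal G-Kn\ell^{-\alpha_0}-2^po_q|D'|+\frac cH\sum_i\dev(\T_i).
\]
Using \eqref{n}, fix $\ell$ so that $Kn\ell^{-\alpha_0}\le\mathcal G/4$. Using \eqref{area}, then fix $q_0$ so that $2^po_q|D'|\le\mathcal G/4$. It follows that
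\[
|D'|+n+\sum_i\dev(\T_i)\le K(p,q)\big((1+\varsigma)P(D)-|D|\big).
\]
For small $\epsilon$, consider a point of $D_i$ whose Fermi coordinate $x$ is farther than $2/\epsilon$ from the ends. It is $\epsilon$-straight, unless the interval $(x-2/\epsilon,x+2/\epsilon)$ contributes at least some $c(\epsilon)>0$ to $\dev(\T_i)$. Chebyshev's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.comb}]
By scaling, \eqref{buser} says that $C(D)\le C(S)$ implies $h(D)\ge1$. Suppose that $h(D)<1$. Filling holes and selecting a component, we find a smooth Jordan domain $F\subset D$ with $P(F)<|F|$. By Lemma~\ref{l.jordan}(ii) with $\varsigma=0$, it contains a $C^{1,1}$ Jordan domain with $k\le1$ whose perimeter is smaller than its area. This contradicts Proposition~\ref{p.global}. So \eqref{h0} holds with $h_0=1$, and $\Phi=\Phi_0$.
\end{proof}

\section{The $\Gamma$-liminf inequality}\label{s.inf}

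In this section and the next, $q\in(p,p^*)$ is arbitrary.

\begin{proposition}[$\Gamma$-liminf inequality]
If $\theta_L\weak\theta$, then $\liminf_LG_L(\theta_L)\ge G_\infty(\theta)$.
\end{proposition}

\begin{proof}
Let $g^\gamma>\liminf G_L(\theta_L)$. Along a subsequence, $\theta_L=\theta_{\Sigma_L}$ with $C(\Omega,\Sigma_L)\le(g/L)^\gamma$. Since these constants tend to zero, $\Sigma_L$ eventually meets any given disc in $\Omega$.

Let $Q\Subset\Omega$ be an open square of centre $x$ and side $r$, with $\mu(\partial Q)=0$. For large $L$, every component of $\Sigma_L\cap\overline Q$ reaches $\partial Q$. So $T_L:=(\Sigma_L\cap Q)\cup\partial Q$ defines a tile, and
\begin{equation}\label{local}
C_x(Q\setminus T_L)^{1/\gamma}\le\frac{(1+\omega(r))g}L,\qquad
m_{T_L}\le\frac{L\,\theta_L(Q\times\cdot)}{|Q|}+m_{\partial Q}.
\end{equation}
The set $\M(x)$ is closed, and stable under addition of positive measures. By \eqref{scale} it therefore contains $(1+\omega(r))\,g\,\theta(Q\times\cdot)/|Q|$. For a.e.\ $x$ we have $\theta(Q\times\cdot)/|Q|\weak\rho(x)\nu_x$ as $r\to0$, by differentiation of measures. Hence $g\rho(x)\nu_x\in\M(x)$ a.e., and $G_\infty(\theta)\le g^\gamma$.
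\end{proof}

\section{The $\Gamma$-limsup inequality}\label{s.sup}

As in \cite{TZ2,Z}, recovery sequences are patchworks of periodic patterns.

\begin{proposition}[$\Gamma$-limsup inequality]
For every $\theta$ there are $\theta_L\weak\theta$ with $\limsup_LG_L(\theta_L)\le G_\infty(\theta)$.
\end{proposition}

\begin{proof}
Fix $0<g'<g$ with $G_\infty(\theta)<g'^\gamma$. Let $\mathcal R$ be the set of finite measures $\vartheta$ on $\overline\Omega\times\PP$ for which there are continua $\Sigma_L\subset\overline\Omega$ with
\[
L^{-1}\cH(\Sigma_L)\,\theta_{\Sigma_L}\weak\vartheta,\qquad\limsup_LL^\gamma C(\Omega,\Sigma_L)\le g^\gamma .
\]
By a diagonal argument, $\mathcal R$ is sequentially closed. It suffices to prove that $\theta\in\mathcal R$. Indeed, then $\cH(\Sigma_L)/L\to1$, so that $\Sigma_{(1-\epsilon)L}\in\mathcal A_L(\Omega)$ for large $L$. One then lets $\epsilon\to0$ and $g^\gamma\downarrow G_\infty(\theta)$.

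\smallskip
- \emph{Step 1: $\mathcal R$ is stable under addition of positive measures.} Take a small square in $\Omega$ with one side orthogonal to $\xi$. Add to $\Sigma_L$ its boundary, a connecting path of bounded length, and $\lfloor aL\rfloor$ equally spaced segments crossing the square orthogonally to $\xi$. After a small shift, these segments meet $\Sigma_L$ in a set of zero length. The constant does not increase. Shrinking the square and adjusting $a$, we can add any positive multiple of a Dirac mass to $\vartheta$. The claim follows by iteration and closure.

\smallskip
- \emph{Step 2: the absolutely continuous part.} Cut $\Omega$ into open cells $\Omega_i$ by a square grid of side $r$, with $(1+\omega(r))^2g'\le g$. Pick $x_i\in\Omega_i$, let $m_i$ be the mean of $\rho(x)\nu_x$ over $\Omega_i$, and put $g'':=(1+\omega(r))g'$. By \eqref{cont} and convexity, $g''m_i\in\M(x_i)$. So $g''m_i$ can be approximated weakly-* by measures
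\[
\sum_ja_{ij}m_{T_{ij}}+m_i',\qquad a_{ij}>0,\quad\sum_ja_{ij}=1,\quad m_i'\ge0,
\]
where the sums are finite and $C_{x_i}(E_{ij}\setminus T_{ij})\le1$.

Cut $\Omega_i$ by vertical lines into parts $\Omega_{ij}$ of area $a_{ij}|\Omega_i|$. Repeat the tile $(g''/L)(E_{ij},T_{ij})$ periodically, and keep the part of this pattern that lies in $\Omega_{ij}$. Let $\Sigma_L$ be the union of these parts, of all $\partial\Omega_{ij}$, and of fixed paths joining the finitely many components of $\partial\Omega$. This is a continuum. Each component of $\Omega\setminus\Sigma_L$ lies in some $\Omega_i$ and in a translate of $(g''/L)(E_{ij}\setminus T_{ij})$. Hence $C(\Omega,\Sigma_L)\le(g/L)^\gamma$.

By periodicity, $L^{-1}\cH(\Sigma_L)\theta_{\Sigma_L}$ converges. Its limit is at most $\sum_{i,j}\mathbf 1_{\Omega_{ij}}dx\otimes m_{T_{ij}}/g''$, the difference being due to the sides shared by adjacent tiles. By Step 1,
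\[
\frac1{g''}\sum_{i,j}\mathbf 1_{\Omega_{ij}}\,dx\otimes(m_{T_{ij}}+m_i')\in\mathcal R .
\]
The second marginal of the part of this measure over $\Omega_i$ is as close as we wish to $|\Omega_i|m_i$. Letting $r\to0$, we get $\rho\,dx\otimes\nu_x\in\mathcal R$. By Step 1 again, $\theta\in\mathcal R$.
\end{proof}

This completes the proof of Theorem~\ref{t.gamma}. When $\Phi=\Phi_0$, the proof of \eqref{bounds} shows that all the tiles may be taken to be combs.

\section{Asymptotically optimal sets}\label{s.opt}

\begin{proof}[Proof of Corollary~\ref{c.opt}]
The function $\varpi$ is positive by \eqref{bounds}. If $G_\infty(\theta)=g^\gamma<\infty$, then $g\rho\ge\varpi$ a.e., so $g\ge g_\infty$. Equality forces $\mu=g_\infty^{-1}\varpi\,dx$. Conversely, on each cell $\Omega_i$ of a fine grid take a measure of least mass in $\M(x_i)$, and normalize. By \eqref{cont}, this shows that $\inf G_\infty\le g_\infty^\gamma$. The infimum is attained, since $G_\infty$ is a $\Gamma$-limit on a compact space, and limit points of $\theta_{\Sigma_L}$ are minimizers.

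If $A=a\,\mathrm{Id}$, then $C_x=f(x)^{p/q}a(x)^{-p/2}C$, which gives the stated density. If $q<q_0(p)$, then $\M(x)=\{m:\int|A(x)^{1/2}y|\,dm\ge w(x)\}$. Its elements of least mass have mass $w/\sqrt{a_{\max}}$ and are carried by eigenvectors relative to $a_{\max}$.
\end{proof}

\begin{lemma}[Almost optimal tiles]\label{l.rigid}
Let $p<q<q_0(p)$ and $\epsilon>0$. There is $\vartheta>0$ with the following property. If a tile satisfies
\[
C(E\setminus T)\le C(S),\qquad2\cH(T)\le(1+\vartheta)|E|,\qquad\cH(\partial E)\le\vartheta|E|,
\]
then $T-x$ is $\epsilon$-close to a comb for all $x\in E$ outside a set of measure at most $\epsilon|E|$.
\end{lemma}

\begin{proof}
Consider such tiles $(E_n,T_n)$ with $\vartheta_n\downarrow0$, and set $\varsigma_n:=\sqrt{\vartheta_n}$. By Lemma~\ref{l.jordan}(i), choose $F_n$ with $|F_n|\ge(1-\vartheta_n)|E_n|$ and $P(F_n)\le(1+2\vartheta_n)|E_n|$. Let $D_n\subset F_n$ minimize $P-(1+\varsigma_n)|\cdot|$. By Theorem~\ref{t.comb}, $P(D_n)\ge|D_n|$. Hence
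\[
-\varsigma_n|D_n|\le P(D_n)-(1+\varsigma_n)|D_n|\le(4\vartheta_n-\varsigma_n)|E_n| .
\]
So $|D_n|/|E_n|\to1$ and $P(D_n)/|E_n|\to1$. Apply Proposition~\ref{p.global} to the components of $D_n$. For some $\epsilon_n\to0$, the $\epsilon_n$-straight points of $D_n$ fill $E_n$ up to measure $o(|E_n|)$.

By Fubini's theorem and the bound on $\cH(\partial E_n)$, there are $R_n\to\infty$ and sets $E_n'\subset E_n$, with $|E_n'|/|E_n|\to1$, such that for $x\in E'_n$ the disc $B_{R_n}(x)$ lies in $E_n$ and is filled by straight points up to measure $1/R_n$. It suffices to show that, for any $x_n\in E_n'$, every local Hausdorff limit $T_\infty$ of $T_n-x_n$ is an isometric copy of $\R\times2\mathbb Z$.

Take $x_n=0$. Each point of a countable dense subset of the plane is a limit of straight points. Along a subsequence, their boxes converge to open strips of width $2$ that do not meet $T_\infty$. Two such strips coincide or are disjoint, since the boxes lie in $D_n$ and their walls lie in $\partial D_n$. So the complement of their union is a copy of $\R\times2\mathbb Z$ containing $T_\infty$.

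If $T_\infty$ missed a point of this set, it would miss a connected open set $O$ formed by one of the strips and a disc centred on its side. Compact subsets of $O$ eventually lie in $E_n\setminus T_n$, so $C(O)\le C(S)$. Then $U$, extended by zero, would be an extremal for $O$ vanishing on an open set. This contradicts the strong minimum principle for $p$-superharmonic functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rigid}]
We may assume that $\theta_{\Sigma_L}\weak\theta$. By Corollary~\ref{c.opt}, $\mu=\rho\,dx$ and $\rho\int|A^{1/2}y|\,d\nu_x=w/g_\infty$ a.e. Cover $\Omega$, up to a set of small measure, by disjoint squares $Q\Subset\Omega$ of side $r$. For such a square, with centre $x_0$, \eqref{local} holds for large $L$ with $g=(1+\omega(r))g_\infty$.

Let $(E,T)$ be the image of $(Q,T_L)$ under the map $L(1+\omega(r))^{-2}g_\infty^{-1}\Pi_{x_0}$. By \eqref{linear} and \eqref{local}, $C(E\setminus T)\le C(S)$ and
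\[
\limsup_{L\to\infty}\frac{2\cH(T)}{|E|}\le\frac{(1+\omega(r))^2g_\infty}{w(x_0)|Q|}\int_{Q\times\PP}|A(x_0)^{1/2}y|\,d\theta .
\]
The right side tends to $1$ as $r\to0$, uniformly in $Q$. Also $\cH(\partial E)/|E|\to0$ as $L\to\infty$. So Lemma~\ref{l.rigid} applies, with any prescribed accuracy, for $r$ small and $L$ large. Finally, $(1+\omega(r))^2\Pi_x\Pi_{x_0}^{-1}$ tends to the identity as $r\to0$, uniformly for $x\in Q$. The theorem follows.
\end{proof}

\section{The case $q\ge q_0(p)$}\label{s.open}

For these exponents Theorem~\ref{t.gamma} identifies the $\Gamma$-limit through the cell formula, and \eqref{bounds} determines it up to the factor $C(B_1)/C(S)$. Our proof of $\Phi=\Phi_0$ uses the closeness of $q$ to $p$ in two places. Proposition~\ref{p.channel} requires $N$ to be large, and \eqref{eig} requires $o_q$ to be small.

\begin{openproblem}
Does \eqref{buser} hold for all $1<p<q<p^*$?
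\end{openproblem}

By \eqref{h0}, a positive answer would prove the optimality of combs in the whole range.

\begin{thebibliography}{99}

\bibitem{BB} F. Bozzola, L. Brasco, \emph{The role of topology and capacity in some bounds for principal frequencies}, arXiv:2401.07797.

\bibitem{B} L. Brasco, \emph{On principal frequencies and isoperimetric ratios in convex sets}, arXiv:1806.08947.

\bibitem{BBP} L. Brasco, L. Briani, F. Prinari, \emph{Extremals for Poincar\'e-Sobolev sharp constants in Steiner symmetric sets}, arXiv:2505.11084.

\bibitem{BS} G. Buttazzo, F. Santambrogio, \emph{Asymptotical compliance optimization for connected networks}, Netw. Heterog. Media 2 (2007), 761--777.

\bibitem{DB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{Li} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983), 441--448.

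\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MT} S. Mosconi, P. Tilli, \emph{$\Gamma$-convergence for the irrigation problem}, J. Convex Anal. 12 (2005), 145--158.

\bibitem{Os} R. Osserman, \emph{A note on Hayman's theorem on the bass note of a drum}, Comment. Math. Helv. 52 (1977), 545--555.

\bibitem{Po} G. P\'olya, \emph{Two more inequalities between physical and geometrical quantities}, J. Indian Math. Soc. 24 (1960), 413--419.

\bibitem{Ti} P. Tilli, \emph{Compliance estimates for two-dimensional problems with Dirichlet region of prescribed length}, Netw. Heterog. Media 7 (2012), 127--136.

\bibitem{TZ1} P. Tilli, D. Zucco, \emph{Asymptotics of the first Laplace eigenvalue with Dirichlet regions of prescribed length}, SIAM J. Math. Anal. 45 (2013), 3266--3282.

\bibitem{TZ2} P. Tilli, D. Zucco, \emph{Where best to place a Dirichlet condition in an anisotropic membrane?}, SIAM J. Math. Anal. 47 (2015), 2699--2721.

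\bibitem{Z} D. Zucco, \emph{Dirichlet conditions in Poincar\'e-Sobolev inequalities: the sub-homogeneous case}, arXiv:1810.06384.

\end{thebibliography}

\end{document}
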